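\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dto}{\xrightarrow{\ \mathfrak d\ }}

\title[Relative complexity of RWRS]{A short proof of the limit theorem for the
relative complexity of random walks in random sceneries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aaronson showed that the normalized logarithm of the relative complexity of an
$\alpha$-stable random walk in random scenery ($1<\alpha\le2$) converges in
distribution to the scenery entropy times the Lebesgue measure of the range of
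the stable process. We derive this, directly for every countable generator, from
one first moment estimate on the walk and the Shannon--McMillan theorem for
intervals. Local times of the limit process are not used.
\end{abstract}

\maketitle

\section*{Introduction}

Ferenczi \cite{F} and Katok and Thouvenot \cite{KT} obtained isomorphism
invariants by counting Hamming balls. Aaronson \cite{A} made the count relative
to a factor, and found its asymptotics for random walks in random sceneries. The
purpose of this note is to give a simpler proof of his theorem.

\subsection*{Random walk in random scenery}

Let $(\Om,\mu,R)$, the \emph{base}, and $(Y,\nu,S)$, the \emph{scenery}, be
invertible probability preserving transformations. Let $\xi:\Om\to\Z$ be such
that the \emph{jumps} $\xi\circ R^j$ ($j\in\Z$) are independent. The
\emph{random walk in random scenery} (RWRS) is
\[
Z:=\Om\times Y,\qquad m:=\mu\times\nu,\qquad
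T(\om,y):=(R\om,S^{\xi(\om)}y).
\]
The jumps need not generate the $\sigma$-algebra of $\Om$, so this is the
\emph{extended base} RWRS of \cite{A}. With $s_n:=\sum_{j=0}^{n-1}\xi\circ R^j$
we have $T^n(\om,y)=(R^n\om,S^{s_n(\om)}y)$. The \emph{range} and the
\emph{visit counts} of the walk are
\[
V_n:=\{s_j:0\le j<n\},\qquad N_n(k):=\#\{0\le j<n:s_j=k\}.
\]

The walk is \emph{aperiodic} if the support of the law of $\xi$ generates the
group $\Z$; this allows simple random walk. It is \emph{$\alpha$-stable}, with
\emph{normalizing constants} $a(n)$, if $s_n/a(n)\dto B_\alpha(1)$. Here $\dto$
is convergence in distribution and $B_\alpha$ is the c\`adl\`ag L\'evy process
with $\E e^{iuB_\alpha(t)}=e^{-t|u|^\alpha/\alpha}$.

\subsection*{Relative complexity}

Let $P$ be a countable measurable partition of $Z$, and write $P(z)$ for the atom
containing $z$. It is a \emph{generator} if the partitions $T^jP$ ($j\in\Z$)
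generate the $\sigma$-algebra of $Z$ mod $m$. Put
\[
d^P_n(z,z'):=\frac1n\#\{0\le j<n:P(T^jz)\ne P(T^jz')\}.
\]
The \emph{relative complexity} over the base, $K(P,n,\e)(\om)$, is the least
number of closed $d_n^P$-balls of radius $\e$, centred anywhere in $Z$, whose
union $C$ satisfies $\nu\{y:(\om,y)\in C\}>1-\e$.

In double limits, $n\to\infty$ comes first, as in the proof of
\cite[Proposition 1]{A}. Thus $X_{n,\e}\dto X$ as $n\to\infty$, $\e\to0$ means
that
\[
\lim_{\e\to0}\limsup_{n\to\infty}|\E\phi(X_{n,\e})-\E\phi(X)|=0
\quad\text{for all bounded continuous }\phi.
\]

\subsection*{Earlier proofs}

The strategy of \cite{A}, which we keep, is to count the typical scenery names on
$V_n$ and to show that a Hamming ball contains few of them. There it is carried
out by coupling the walk and its local time to $B_\alpha$ and its local time
(Borodin's theorem), proving that the latter is positive almost everywhere on
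$B_\alpha([0,1])$, approximating this set from both sides by dyadic sets, and
applying Kieffer's Shannon--McMillan theorem for F\o lner sequences. A separate
generator theorem then passes from one generator to all.

Deligiannidis and Kosloff \cite{DK} found a softer method for planar and Cauchy
walks: it is enough that the range be a F\o lner sequence and that most of its
sites be visited often. They remark that their method also applies when
$\alpha>1$. For that case, Deligiannidis, Gou\"ezel and Kosloff \cite{DGK} proved
the almost sure F\o lner property, and observed that it removes the dyadic sets
from \cite{A}. These two papers are the closest to ours. The route they indicate
needs three facts about the walk: the F\o lner property, a lower bound on most
visit counts, and the limit theorem of Le Gall and Rosen \cite{LR} for $|V_n|$.
It also retains Kieffer's theorem and the generator theorem.

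Here one estimate, the filling lemma, does the work of all three facts. It says
that most sites \emph{within distance $o(a(n))$ of the range} are visited often.
We may therefore replace $V_n$ by a union of intervals whose number grows as
slowly as we please, and for such sets the classical Shannon--McMillan theorem
suffices. The theorem of Le Gall and Rosen is deduced from the same estimate.
Arbitrary generators are handled inside the two counting bounds, by the usual
approximation with finite codes (compare \cite{F,KT,A}).

\subsection*{Organization of the paper}

Section \ref{s1} contains the statements and lists the classical theorems used.
Section \ref{s2} counts scenery names, Section \ref{s3} proves the filling lemma,
and Section \ref{s4} combines the two.

\section{Results}\label{s1}

Throughout, the walk is aperiodic and $\alpha$-stable with $1<\alpha\le2$, and the
scenery is ergodic with entropy $h:=h(S)<\infty$. Logarithms are natural. We write
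$o_\mu(a(n))$ for random variables on $\Om$ which tend to $0$ in measure after
division by $a(n)$.

\begin{theorem}[Distributional convergence; {\cite[Theorem 3]{A}}]\label{main}
For every countable generator $P$,
\[
\frac{\log K(P,n,\e)}{a(n)}\dto h\cdot\Leb(B_\alpha([0,1]))
\qquad\text{as }n\to\infty,\ \e\to0.
\]
\end{theorem}

This follows from the next two results, both proved below.

\begin{theorem}[Comparison with the range]\label{comp}
Let $\eta>0$.

\textup{(a)} For every countable partition $P$ and every $0<\e<1$,
\[
\mu\bigl[\log K(P,n,\e)>h|V_n|+\eta a(n)\bigr]\to0.
\]

\textup{(b)} For every countable generator $P$ and every positive sequence
$\e_n\to0$,
\[
\mu\bigl[\log K(P,n,\e_n)<h|V_n|-\eta a(n)\bigr]\to0.
\]
\end{theorem}

\begin{proposition}[Size of the range; {\cite[Theorem 7.1]{LR}}]\label{range}
$|V_n|/a(n)\dto\Leb(B_\alpha([0,1]))$.
\end{proposition}

We shall twice use the following observation about numbers $p(n,\e)\ge0$:
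\begin{equation}\label{seq}
p(n,\e_n)\to0\text{ for all positive }\e_n\to0
\quad\Longrightarrow\quad
\lim_{\e\to0}\limsup_{n\to\infty}p(n,\e)=0.
\end{equation}
Indeed, if the conclusion fails, there are $n_1<n_2<\cdots$ and $\e_{n_i}\to0$
with $\inf_ip(n_i,\e_{n_i})>0$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $X_{n,\e}:=\log K(P,n,\e)/a(n)$ and $X_n:=h|V_n|/a(n)$. By Theorem \ref{comp}
and \eqref{seq},
\begin{equation}\label{close}
\lim_{\e\to0}\limsup_{n\to\infty}\mu\bigl[|X_{n,\e}-X_n|>\eta\bigr]=0
\qquad\forall\,\eta>0.
\end{equation}
By Proposition \ref{range}, $X_n$ converges in distribution to the stated limit.
The theorem follows, since $(X_n)$ is tight and continuous functions are
uniformly continuous on compact sets.
\end{proof}

\subsection*{Classical theorems used}

\begin{itemize}
\item \emph{Regular variation} \cite{BGT,IL}. We have
$a(\lfloor tn\rfloor)/a(n)\to t^{1/\alpha}$ locally uniformly in $t>0$, and so
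$a(n)\to\infty$ and $a(n)=o(n)$. If $u_j\sim c/a(j)$ with $c>0$, then
$\sum_{j<n}u_j\sim\frac{c\alpha}{\alpha-1}\frac n{a(n)}$ (Karamata's theorem).

\item \emph{Gnedenko's local limit theorem} \cite[Theorem 4.2.1]{IL}. If also
$\mu[\xi=0]>0$, then
\[
\sup_{k\in\Z}\bigl|a(n)\mu[s_n=k]-g(k/a(n))\bigr|\to0,
\]
where $g$, the density of $B_\alpha(1)$, is continuous and $g(0)>0$.

\item \emph{The invariance principle} \cite{Sk}. The paths
$\zeta_n(t):=s_{\lfloor nt\rfloor}/a(n)$ converge in distribution to $B_\alpha$ in
$D([0,1])$ with the Skorokhod metric. In particular,
$s_n^*:=\max_{0\le j\le n}|s_j|$ satisfies
$s_n^*/a(n)\dto\sup_{[0,1]}|B_\alpha|$, so that $s_n^*/a(n)$ and $|V_n|/a(n)$ are
tight.

\item \emph{The Shannon--McMillan theorem} \cite{M}. For a finite partition
$\beta$ of $Y$ and a finite set $U\subset\Z$, write
$\beta_U:=\bigvee_{k\in U}S^{-k}\beta$ and $h_\beta:=h(S,\beta)$. Then
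$-\frac1n\log\nu(\beta_{[0,n)}(y))\to h_\beta$ in measure.
\end{itemize}

\section{Complexity of the scenery}\label{s2}

Fix a finite partition $\beta$ of $Y$. An \emph{$\ell$-block} is a set
$[i\ell,(i+1)\ell)\cap\Z$ with $i\in\Z$.

\begin{lemma}[Block lemma]\label{block}
There are positive integers $\ell_n=o(a(n))$, intervals $I_n=[-M_n,M_n)\cap\Z$
with $M_n/a(n)\to\infty$, numbers $\kappa_n=o(a(n))$ and sets $G_n\subset Y$ with
$\nu(G_n)\to1$ such that, for every union $U\subset I_n$ of $\ell_n$-blocks:

\textup{(i)} at most $e^{h_\beta|U|+\kappa_n}$ atoms of $\beta_U$ meet $G_n$;

\textup{(ii)} $\nu(A\cap G_n)\le e^{-h_\beta|U|+\kappa_n}$ for every atom $A$ of
$\beta_U$.
\end{lemma}

\begin{proof}
For $q\in\N$, put $\ell:=\lceil a(n)/q\rceil$ and
$I:=[-q^2\ell,q^2\ell)\cap\Z$, a union of $2q^2$ $\ell$-blocks. Let $G$ be the
set of $y$ for which
\[
\bigl|\log\nu(\beta_J(y))+h_\beta|J|\bigr|\le a(n)/q^3
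\]
whenever $J$ is $I$ or one of these blocks. For fixed $q$, the Shannon--McMillan
theorem and the invariance of $\nu$ give $\nu(G)\to1$ as $n\to\infty$. This
remains true if $q=q_n\to\infty$ slowly enough. Such a choice defines
$\ell_n,I_n,G_n$, and we set $\kappa_n:=3a(n)/q$.

For each block $J\subset I$, at most $e^{h_\beta|J|+a(n)/q^3}$ atoms of $\beta_J$
meet $G$. Multiplying over the blocks of $U$, at most $e^{h_\beta|U|+2a(n)/q}$
atoms of $\beta_U$ meet $G$, which gives (i). By the same bound for
$I\setminus U$, the set $A\cap G$ meets at most
$e^{h_\beta|I\setminus U|+2a(n)/q}$ atoms of $\beta_I$. Each of these has measure
at most $e^{-h_\beta|I|+a(n)/q^3}$, which gives (ii).
\end{proof}

Weighted Hamming balls are counted by Chernoff's method.

\begin{lemma}[Hamming ball lemma]\label{ball}
Let $U$ be finite, $N:U\to[0,\infty)$, $v\in\beta^U$ and $b,\lambda>0$. The
number of words $w\in\beta^U$ with $\sum_{k:\,w_k\ne v_k}N(k)\le b$ is at most
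\[
\exp\Bigl(\lambda b+|\beta|\sum_{k\in U}e^{-\lambda N(k)}\Bigr).
\]
\end{lemma}

\begin{proof}
The number is at most
\[
e^{\lambda b}\sum_{w\in\beta^U}\ \prod_{k:\,w_k\ne v_k}e^{-\lambda N(k)}
=e^{\lambda b}\prod_{k\in U}\bigl(1+(|\beta|-1)e^{-\lambda N(k)}\bigr),
\]
and $1+x\le e^x$.
\end{proof}

\section{Random walks}\label{s3}

\begin{lemma}[Filling lemma]\label{fill}
Let $\ell_n=o(a(n))$ be positive integers, and let $W_n$ be the set of integers
at distance at most $\ell_n$ from $V_n$. If $\lambda_n>0$ and
$n\lambda_n/a(n)\to\infty$, then
\[
\sum_{k\in W_n}e^{-\lambda_nN_n(k)}=o_\mu(a(n)).
\]
In particular, $|W_n\setminus V_n|=o_\mu(a(n))$.
\end{lemma}

\begin{proof}
The last assertion follows from the first with $\lambda_n=1$, because each
unvisited site contributes $1$ to the sum. For the first, fix $0<t<\frac12$ and
write $L:=\lfloor tn\rfloor$, $\ell:=\ell_n$, $\lambda:=\lambda_n$.

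\smallskip
\emph{Step 1. Nearby sites are hit: $\max_{|k|\le\ell}\mu[k\notin V_L]\to0$.}

We may assume that $\mu[\xi=0]>0$. Otherwise pass, as in \cite{DK,DGK}, to the
lazy walk $(s_{b_j})_{j\ge0}$, where $b_j$ counts the heads in $j$ independent
fair tosses. This walk is aperiodic and $\alpha$-stable with normalizing
constants $2^{-1/\alpha}a(n)$, and its first $L$ positions lie in $V_L$.

The Markov property at the first visit to $k$ gives the standard inequality
\[
\sum_{j<L}\mu[s_j=k]\le\mu[k\in V_L]\sum_{j<L}\mu[s_j=0].
\]
Let $0<\theta<1$. By the local limit theorem, $\mu[s_j=k]/\mu[s_j=0]\to1$
uniformly in $|k|\le\ell$ and $\theta L\le j<L$. By Karamata's theorem, the terms
with $j<\theta L$ make up a proportion $\theta^{1-1/\alpha}+o(1)$ of the sum on
the right. Hence
$\liminf_n\min_{|k|\le\ell}\mu[k\in V_L]\ge1-\theta^{1-1/\alpha}$. Now let
$\theta\to0$.

\smallskip
\emph{Step 2. The starting point is visited often: $\E e^{-\lambda N_L(0)}\to0$.}

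We use a weighted form of the familiar count of the range by last visits (see
\cite{Sp}). For $0\le j<L$, let $c_j:=\#\{j\le i<L:s_i=s_j\}$. As $j$ runs
backwards through the visits to any one site, $c_j$ takes the values
$1,2,3,\dots$. Since $\sum_{c\ge1}e^{-\lambda c}\le1/\lambda$,
\[
\frac1L\sum_{j<L}e^{-\lambda c_j}\le\min\Bigl\{1,\frac{|V_L|}{\lambda L}\Bigr\}.
\]
Each $c_j$ is distributed as $N_{L-j}(0)\le N_L(0)$, so the left side has
expectation at least $\E e^{-\lambda N_L(0)}$. The right side has expectation
tending to $0$, because $|V_L|/a(n)$ is tight and $\lambda L/a(n)\to\infty$.

\smallskip
\emph{Step 3. Summation over sites.}

Let $\tau_k$ be the first time $j\ge0$ with $|s_j-k|\le\ell$, so that
$W_n=\{k:\tau_k<n\}$. Call $k$ \emph{early} if $\tau_k\le n-2L$. After $\tau_k$,
the walk then has $L$ steps in which to hit $k$ and $L$ more in which to revisit
it. By the Markov property at $\tau_k$ and at the first visit to $k$,
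\[
\E\bigl(e^{-\lambda N_n(k)}1_{[k\text{ early}]}\bigr)\le
p_n:=\max_{|i|\le\ell}\mu[i\notin V_L]+\E e^{-\lambda N_L(0)},
\]
and $p_n\to0$ by Steps 1 and 2. For $\eta,M>0$, Markov's inequality gives
\[
\mu\Bigl[\sum_{k\text{ early}}e^{-\lambda N_n(k)}>\eta a(n)\Bigr]
\le\mu[s_n^*+\ell>Ma(n)]+\frac{(2Ma(n)+1)p_n}{\eta a(n)}.
\]
Letting $n\to\infty$ and then $M\to\infty$, we see that the early sites contribute
$o_\mu(a(n))$.

The other sites of $W_n$ lie within $\ell+\rho_n$ of $s_{n-2L}$, where
$\rho_n:=s_{2L}^*\circ R^{n-2L}$. They therefore contribute at most
$2\ell+2\rho_n+1$. As $\rho_n/a(n)\dto(2t)^{1/\alpha}\sup_{[0,1]}|B_\alpha|$,
\[
\limsup_{n\to\infty}\mu\Bigl[\sum_{k\in W_n}e^{-\lambda N_n(k)}>4\eta a(n)\Bigr]
\le\operatorname{Prob}\Bigl[(2t)^{1/\alpha}\sup_{[0,1]}|B_\alpha|\ge\eta\Bigr].
\]
The left side does not depend on $t$, and the right side tends to $0$ with $t$.
\end{proof}

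\begin{proof}[Proof of Proposition \ref{range}]
We compare the range with a neighbourhood of the rescaled path, a standard device
(compare \cite{LR}). For $f\in D([0,1])$ and $\e>0$, let $\Psi_\e(f)$ be the
Lebesgue measure of the open $\e$-neighbourhood of $f([0,1])$.

Each component of this neighbourhood has length at least $2\e$, so
$\Psi_{\e+r}\le(1+r/\e)\Psi_\e$. If $f,f'$ are at Skorokhod distance less than
$r$, then $\Psi_\e(f')\le\Psi_{\e+r}(f)$, and likewise with $f,f'$ exchanged.
Thus $\Psi_\e$ is continuous, and $\Psi_\e(\zeta_n)\dto\Psi_\e(B_\alpha)$. Also
$\Psi_\e(f)\downarrow\Leb(f([0,1]))$ as $\e\downarrow0$, because taking the
closure of $f([0,1])$ adds only left limits at the countably many jumps.

Define $W_n$ using $\ell_n:=\lceil\e a(n)\rceil$. A real number at distance less
than $\ell_n$ from $V_n$ has its integer part in $W_n$, and
$a(n)\zeta_n([0,1])=V_n\cup\{s_n\}$. Hence
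\[
a(n)\Psi_\e(\zeta_n)\le|W_n|+2\ell_n .
\]
Along any sequence $\e=\e_n\to0$, the right side is $|V_n|+o_\mu(a(n))$ by the
filling lemma. On the other hand, $a(n)\Psi_\e(\zeta_n)\ge|V_n|$ as soon as
$\e a(n)\ge\frac12$. By \eqref{seq}, then, \eqref{close} holds with
$X_{n,\e}:=\Psi_\e(\zeta_n)$ and $X_n:=|V_n|/a(n)$. So for bounded Lipschitz
$\phi$,
\[
\lim_{n\to\infty}\E\phi(X_n)=\lim_{\e\to0}\E\phi(\Psi_\e(B_\alpha))
=\E\phi\bigl(\Leb(B_\alpha([0,1]))\bigr).\qedhere
\]
\end{proof}

\section{Relative complexity of RWRS}\label{s4}

It remains to prove Theorem \ref{comp}. Both parts use the following notation.
Given a finite partition $\beta$ of $Y$, take $\ell_n,I_n,\kappa_n,G_n$ from the
block lemma, and let $U_n=U_n(\om)$ be the union of the $\ell_n$-blocks which meet
$V_n(\om)$. Then $V_n\subset U_n\subset W_n$. By the filling lemma and the
tightness of $s_n^*/a(n)$,
\begin{equation}\label{U}
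|U_n|=|V_n|+o_\mu(a(n))\qquad\text{and}\qquad\mu[U_n\subset I_n]\to1.
\end{equation}
Given also a measurable set $F\subset Z$ and $c>0$, let
\[
H_n(\om):=\bigl\{y\in G_n:\ T^j(\om,y)\in F\text{ for at most $cn$ times }
0\le j<n\bigr\}.
\]
Since $T$ preserves $m$, Markov's inequality gives
\begin{equation}\label{H}
\E\,\nu(G_n\setminus H_n)\le m(F)/c.
\end{equation}

\begin{proof}[Proof of Theorem \ref{comp}\textup{(a)}]
Let $\delta>0$. Finitely many atoms of $P$ cover most of $Z$, and each can be
approximated by a finite union of rectangles. So there are a finite partition
$\beta$ of $Y$ and a measurable map $f:\Om\times\beta\to P$ such that
\[
F:=\{(\om,y):P(\om,y)\ne f(\om,\beta(y))\}
\]
has $m(F)\le\delta\e^2/4$. Take $c:=\e/2$. By \eqref{U} and \eqref{H}, outside a
set of $\om$ of measure $\delta+o(1)$ we have $U_n\subset I_n$ and
$\nu(H_n)>1-\e$.

Fix such an $\om$. Suppose that $y,y'\in H_n$ lie in the same atom of
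$\beta_{U_n}$. For $0\le j<n$, the points $T^j(\om,y)$ and $T^j(\om,y')$ then lie
in the same atom of $P$ unless one of them is in $F$. So
$d_n^P((\om,y),(\om,y'))\le2c=\e$. Thus $\{\om\}\times H_n$ can be covered using
one ball for each atom of $\beta_{U_n}$ which meets $H_n$. By Lemma
\ref{block}(i) and \eqref{U},
\[
\log K(P,n,\e)\le h_\beta|U_n|+\kappa_n\le h|V_n|+o_\mu(a(n)).
\]
Since $\delta$ was arbitrary, (a) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}\textup{(b)}]
Fix a finite partition $\beta$ of $Y$. Choose integers $r_n\to\infty$ with
$r_n\e_n\to0$ and $r_n/n\to0$. As $P$ is a generator, there are maps
$f_n:Z\to\beta$, constant on the atoms of $\bigvee_{|j|\le r_n}T^{-j}P$, such that
\[
F_n:=\{(\om,y):f_n(\om,y)\ne\beta(y)\}
\]
has $m(F_n)\to0$. Define $H_n$ using $F=F_n$ and $c=c_n:=m(F_n)^{1/2}+1/n$. By
\eqref{U} and \eqref{H}, outside a set of $\om$ of measure $o(1)$ we have
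$U_n\subset I_n$ and $\nu(H_n)>\frac34$.

Fix such an $\om$. Suppose that $y,y'\in H_n$, and that $z=(\om,y)$ and
$z'=(\om,y')$ lie in one $d_n^P$-ball of radius $\e_n$. Their $P$-names differ at
no more than $2\e_nn$ times in $[0,n)$. Hence $f_n(T^jz)\ne f_n(T^jz')$ for at
most $2\e_nn(2r_n+1)+2r_n$ times $0\le j<n$. Allowing for the visits of $z$ and
$z'$ to $F_n$, we get
\[
\sum_{k\in U_n:\ \beta(S^ky)\ne\beta(S^ky')}N_n(k)
=\#\{0\le j<n:\beta(S^{s_j}y)\ne\beta(S^{s_j}y')\}\le\gamma_nn,
\]
where $\gamma_n:=2\e_n(2r_n+1)+2r_n/n+2c_n\to0$.

Apply Lemma \ref{ball} with $b=\gamma_nn$ and
$\lambda=\lambda_n:=a(n)/(n\sqrt{\gamma_n})$. It shows that the set of $y\in H_n$
with $(\om,y)$ in a given ball meets at most $e^{\Delta_n}$ atoms of
$\beta_{U_n}$, where
\[
\Delta_n:=\sqrt{\gamma_n}\,a(n)+|\beta|\sum_{k\in U_n}e^{-\lambda_nN_n(k)}.
\]
Since $n\lambda_n/a(n)\to\infty$, the filling lemma gives
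$\Delta_n=o_\mu(a(n))$.

By Lemma \ref{block}(ii), each ball therefore covers a part of $H_n$ of measure at
most $e^{\Delta_n+\kappa_n-h_\beta|U_n|}$. Once $\e_n<\frac14$, the balls counted
by $K(P,n,\e_n)(\om)$ together cover a part of $H_n$ of measure at least
$\frac12$. Consequently
\[
\log K(P,n,\e_n)\ge h_\beta|U_n|-\Delta_n-\kappa_n-\log2
\ge h_\beta|V_n|-o_\mu(a(n)).
\]
The upper limit of the measure in (b) is thus at most
$\sup_n\mu[(h-h_\beta)|V_n|>\eta a(n)/2]$. Since $h=\sup_\beta h_\beta$ and
$|V_n|/a(n)$ is tight, the choice of $\beta$ makes this arbitrarily small.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section*{Concluding remarks}

The order of the limits in Theorem \ref{main} matters. Take simple random walk, a
Bernoulli scenery on two symbols with unequal positive weights, and the natural
generator $P$. For fixed $n$ and small enough $\e$ we have
$K(P,n,\e)=2^{|V_n|}$, so letting $\e\to0$ first would replace $h$ by $\log 2$.

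When $h>0$ the limit is almost surely positive, so $a(n)$ is a \emph{complexity
sequence} in the sense of \cite{A}. This follows from the classical Fourier
argument: the function
\[
u\mapsto\E\Bigl|\int_0^1e^{iuB_\alpha(t)}\,dt\Bigr|^2
\le\min\{1,2\alpha|u|^{-\alpha}\}
\]
is integrable, so the occupation measure of $B_\alpha$, which is carried by
$B_\alpha([0,1])$, is almost surely absolutely continuous.

\begin{thebibliography}{99}

\bibitem{A} J. Aaronson, Relative complexity of random walks in random sceneries,
\emph{Ann. Probab.} \textbf{40} (2012), 2460--2482.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular
Variation}, Cambridge Univ. Press, 1987.

\bibitem{DGK} G. Deligiannidis, S. Gou\"ezel and Z. Kosloff, Boundary of the range
of a random walk and the F\o lner property, arXiv:1810.10454.

\bibitem{DK} G. Deligiannidis and Z. Kosloff, Relative complexity of random walks
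in random scenery in the absence of a weak invariance principle for the local
times, arXiv:1506.00422.

\bibitem{F} S. Ferenczi, Measure-theoretic complexity of ergodic systems,
\emph{Israel J. Math.} \textbf{100} (1997), 189--207.

\bibitem{IL} I. A. Ibragimov and Yu. V. Linnik, \emph{Independent and Stationary
Sequences of Random Variables}, Wolters-Noordhoff, 1971.

\bibitem{KT} A. Katok and J.-P. Thouvenot, Slow entropy type invariants and smooth
realization of commuting measure-preserving transformations, \emph{Ann. Inst.
H. Poincar\'e Probab. Statist.} \textbf{33} (1997), 323--338.

\bibitem{LR} J.-F. Le Gall and J. Rosen, The range of stable random walks,
\emph{Ann. Probab.} \textbf{19} (1991), 650--705.

\bibitem{M} B. McMillan, The basic theorems of information theory, \emph{Ann.
Math. Statist.} \textbf{24} (1953), 196--219.

\bibitem{Sk} A. V. Skorokhod, Limit theorems for stochastic processes with
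independent increments, \emph{Theory Probab. Appl.} \textbf{2} (1957), 138--171.

\bibitem{Sp} F. Spitzer, \emph{Principles of Random Walk}, Van Nostrand, 1964.

\end{thebibliography}

\end{document}
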